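\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\del}{del}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[Near-Optimal Tverberg Theorems for Products]{Near-Optimal Topological Tverberg Theorems for Products of Simplices}
\author{Claude}
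\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a continuous map $f\colon\Delta_{n_1}\times\cdots\times\Delta_{n_k}\to\R^d$, we seek $r_j$ pairwise disjoint faces in the $j$-th factor such that the images of all $R=r_1\cdots r_k$ product faces share a point. Simon found such faces when the $r_j$ are powers of one prime and the total dimension is about $dR$, and expected that dimension to be tight.

We show that it is far from tight. Every $n_j$ in his main theorem can be capped at $O(d\,r_j\log(dR))$, and the capped factors need no prime power hypothesis. When all $r_j$ equal a large integer $r$, we determine the admissible dimensions up to a factor depending only on $k$: the conditions are $n_j\gtrsim dr$ and $n_in_j\gtrsim d^2r^2\log r$ for $i\neq j$. For real-valued maps on a product of sufficiently many equal factors, the threshold is exactly $r^2-1$.
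\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

\subsection{Tverberg Families in Products}
Let $r$ be a prime power. By the topological Tverberg theorem~\cite{BSS81,Oz87,Vo96}, every continuous map $\Delta_{(r-1)(d+1)}\to\R^d$ has a fiber that meets $r$ pairwise disjoint faces. No smaller simplex has this property, for any $r$, even for linear maps.

Simon~\cite{Si26} introduced the following product version. Throughout, $d\geq1$ and $r_1,\ldots,r_k\geq2$ are integers and $R=r_1\cdots r_k$. A \emph{Tverberg family of type} $(r_1,\ldots,r_k)$ for a map $f\colon\Delta_{n_1}\times\cdots\times\Delta_{n_k}\to\R^d$ is given by pairwise disjoint faces $\sigma^j_1,\ldots,\sigma^j_{r_j}$ of each $\Delta_{n_j}$ such that
\[
\bigcap_{(m_1,\ldots,m_k)\in[r_1]\times\cdots\times[r_k]} f(\sigma^1_{m_1}\times\cdots\times\sigma^k_{m_k})\neq\emptyset .
\]
The tuple $(n_1,\ldots,n_k)$ is \emph{admissible} for this type and this $d$ if every continuous $f$ has such a family. Admissibility is preserved when the $n_j$ increase. Maps depending on a single factor show that it requires
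\begin{equation}\label{eq:trivial}
n_j\geq(r_j-1)(d+1)\quad\text{for all }j.
\end{equation}
Simon's main result is the following.

\begin{theorem}[{\cite[Theorem 1.3]{Si26}}]\label{thm:simon}
Let $p$ be a prime, let $C_1,\ldots,C_k$ be non-empty sets partitioning $[\ell]$, and put
\[
r_j=p^{|C_j|},\qquad n_j=d(p-1)\sum_{a\in C_j}p^{a-1}+r_j-1 .
\]
Then $(n_1,\ldots,n_k)$ is admissible for type $(r_1,\ldots,r_k)$.
\end{theorem}

We call these \emph{Simon tuples}, and we allow $k=1$, where $n_1=(r_1-1)(d+1)$. They attain equality in the \emph{sum condition}
\begin{equation}\label{eq:sum}
\sum_j n_j\geq d(R-1)+\sum_j(r_j-1).
\end{equation}
All admissible tuples found in~\cite{Si26} satisfy~\eqref{eq:sum}. The condition is necessary for the equivariant method used there, and Simon expected it to be necessary for admissibility itself.

\subsection{Statement of Results}
Our main theorem comes within a logarithmic factor of~\eqref{eq:trivial} in all factors at once. Its case $J=[k]$ is Theorem~\ref{thm:simon}, and its case $J=\emptyset$ has no arithmetic hypothesis.

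\begin{theorem}\label{thm:main}
Let $r_1,\ldots,r_k\geq2$ be arbitrary integers and let $J\subseteq[k]$. If $J\neq\emptyset$, suppose that $(n_j)_{j\in J}$ is a Simon tuple for the type $(r_j)_{j\in J}$. If
\[
n_j\geq 2400\,d\,r_j\ln(dR)\quad\text{for all }j\notin J,
\]
then $(n_1,\ldots,n_k)$ is admissible for type $(r_1,\ldots,r_k)$.
\end{theorem}

\begin{corollary}\label{cor:cap}
Theorem~\ref{thm:simon} remains true when every $n_j$ is replaced by $\min\{n_j,\lceil2400\,d\,r_j\ln(dR)\rceil\}$.
\end{corollary}

For type $(2,\ldots,2)$, the largest factor drops from $2^{k-1}d+1$ to $O(d(k+\log d))$. For type $(p,p)$, the first factor keeps its optimal dimension $(p-1)(d+1)$, while the second drops from $(p-1)(pd+1)$ to $O(pd\log(pd))$. In particular, the sum condition is not necessary.

One might hope that~\eqref{eq:trivial} suffices up to a constant factor. This is false. For type $(r,\ldots,r)$ there is a further obstruction involving pairs of factors, and for large $r$ it is the only one.

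\begin{theorem}\label{thm:sharp}
There are absolute constants $c,C>0$ such that the following hold for type $(r,\ldots,r)$ with $k\geq2$ factors.
\begin{enumerate}[(a)]
\item Every admissible tuple satisfies $n_j\geq dr/2$ for all $j$, and
\[
n_in_j\geq c\,d^2r^2\ln r\quad\text{for all }i\neq j.
\]
\item Let $r\geq r_0(d,k)$. A tuple is admissible if $n_j\geq4dr$ for all $j$, and
\[
n_in_j\geq Ck^2\,d^2r^2\ln r\quad\text{for all }i\neq j.
\]
For $k=2$ it suffices to assume $\ln r\geq\ln^2(2d)$ in place of $r\geq r_0$.
\end{enumerate}
\end{theorem}

Thus for large $r$ the least $n$ with $(n,\ldots,n)$ admissible is $dr\sqrt{\log r}$ up to a factor $O(k)$, whereas~\eqref{eq:sum} predicts about $dr^k/k$. Part (a) also shows that Theorem~\ref{thm:main} is optimal up to an absolute constant for type $(r,r)$ and $J=\{1\}$, whenever $r\geq d$ is a prime power.

Our last result treats a large number of factors. Its first part is a direct application of the overlap version of the colorful Helly theorem due to Holmsen and Hubard~\cite{HH26}. Our contribution is the matching lower bound.

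\begin{theorem}\label{thm:many}
\leavevmode
\begin{enumerate}[(a)]
\item The tuple $(r_1^{d+1}-1,\ldots,r_k^{d+1}-1)$ is admissible for type $(r_1,\ldots,r_k)$.
\item Let $d=1$ and $k\geq k_0(r)$. Then $(n,\ldots,n)$ is admissible for type $(r,\ldots,r)$ if and only if $n\geq r^2-1$.
\end{enumerate}
\end{theorem}

For example, $(3,3,3)$ is admissible for type $(2,2,2)$ when $d=1$, although~\eqref{eq:sum} asks for total dimension $10$.

\begin{remark}
We do not know whether Theorem~\ref{thm:sharp}(b) holds for all $r$ with a constant depending only on $k$. The obstacle is the term $\ln d$ in Theorem~\ref{thm:main}, which we have not been able to remove. Because of it, Corollary~\ref{cor:cap} gives nothing beyond Theorem~\ref{thm:simon} when $\ln d\geq R$. The same holds for small types such as $(2,2)$, since our constants are large.
\end{remark}

\subsection{Polytopes and the multilinear setting}
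The refinement argument of~\cite[Section 1]{Si26} carries each admissible tuple over to products of arbitrary polytopes of dimensions $n_1,\ldots,n_k$. Restricting to multilinear maps gives the tensor hull partitions of~\cite[Corollary 1.6]{Si26} for the smaller grids provided here. All of our counterexamples are multilinear, so Theorems~\ref{thm:sharp} and~\ref{thm:many} are equally sharp in that setting.

\section{A Configuration-Space/Test-Map Scheme for Trees}\label{sec:trees}

\subsection{Proof Overview}
Simon's test map finds a \emph{grid} of points on which $f$ is constant. A Tverberg family needs less, since the fiber may meet different product faces at unrelated points. We use topology only to make $f$ constant on a \emph{tree} of points, in which the choices in one factor depend on the choices in earlier factors. The tree branches so richly that a random face probably contains one of the available points. Random partitions of the vertex sets then produce the family.

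The strategy comes from Gromov's proof of the waist inequality~\cite{Gr03} (see also Klartag~\cite{Kl17}), which cuts a measure into nearly $d$-dimensional log-concave pieces whose centers lie in one fiber. Proposition~\ref{prop:tree} is a variant of his Borsuk--Ulam theorem for binary trees; related iterated configuration spaces appear in~\cite{BS23}. We replace hyperplane cuts by smooth reweightings, in the spirit of Eldan's stochastic localization~\cite{El13}, so that the construction works at every prime.

For a single simplex, Proposition~\ref{prop:tree} and Lemma~\ref{lem:cover} yield a relative of Gromov's overlap theorem~\cite{Gr10}. Norin recently found the sharp constant in that theorem. We know his result only through~\cite[Section 7]{Count26} and cannot compare methods. Random Tverberg partitions for linear maps were studied by Sober\'on~\cite{So16}.

\subsection{Configuration Space}
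Fix a prime $p$ and take all cohomology with coefficients in $\Z_p$. For a finite set $I$, let $U(I)\subset\R^I$ be the subspace of vectors with coordinate sum zero.

A \emph{level} is a connected finite complex $X$ with a free cellular action of an elementary abelian $p$-group $G$, such that $\dim X=d(|G|-1)$ and the bundle $X\times_GU(G)^{\oplus d}\to X/G$ has non-zero Euler class. Our levels are built from the deleted products $(\Delta_n)^{\times r}_\Delta$, which consist of the $r$-tuples of points of $\Delta_n$ with pairwise disjoint supports. When $r=p^i$, we index the entries by $\Z_p^i$ and let this group act by translation.

\begin{lemma}[\cite{Oz87,Vo96} for $k=1$; {\cite[Sections 4 and 5]{Si26}}]\label{lem:level}
For a Simon tuple, $X=\prod_j(\Delta_{n_j})^{\times r_j}_\Delta$ is a level for $G=\prod_j\Z_p^{|C_j|}$.
\end{lemma}

We recall the reason. In $H^*(BG)$ the Euler class is a non-zero multiple of a power of $\det(t_a^{p^{b-1}})_{a,b\in[\ell]}$, where the $t_a$ are the polynomial generators. For a suitable lexicographic order, its leading monomial has cohomological degree $n_j-r_j+1$ in the $j$-th factor of $G$. The $j$-th deleted product is $(n_j-r_j)$-connected of dimension $n_j-r_j+1$, so this K\"unneth component injects into $H^*(X/G)$.

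For $\xi$ in such a level, let $\xi^0\in\prod_j\Delta_{n_j}$ consist of the entries indexed by the identity elements. As $\xi$ runs through an orbit, $\xi^0$ runs through a grid, formed by $r_j$ points with pairwise disjoint supports in each $\Delta_{n_j}$.

A \emph{tower} is an ordered product $Z=X_1\times\cdots\times X_h$ of levels, with groups $G_1,\ldots,G_h$. A non-empty set $\T\subseteq Z$ is a \emph{tree} if, for every $i$ and every initial segment $(\xi_1,\ldots,\xi_{i-1})$ of an element of $\T$, the entries that follow this segment in $\T$ form exactly one $G_i$-orbit. A tree in a product $Z'\times Z''$ of towers projects to a tree in $Z'$, and its part above any point of that projection is a tree in $Z''$.

\subsection{Test Map}

\begin{proposition}\label{prop:tree}
Every continuous map $F\colon Z\to\R^d$ on a tower is constant on some tree.
\end{proposition}

\begin{proof}
Let $\X_0$ and $I_0$ be points, let $\Gamma_0$ be the trivial group, and put
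\[
\X_i=\X_{i-1}\times X_i^{I_{i-1}},\qquad I_i=I_{i-1}\times G_i,\qquad \Gamma_i=G_i^{I_{i-1}}\rtimes\Gamma_{i-1}.
\]
The wreath product $\Gamma_i$ acts naturally on $I_i$ and on $\X_i$, and by induction the latter action is free. A point of $\X_h$ assigns a label $\xi_\iota\in X_i$ to each $\iota\in I_{i-1}$, for every $i$. To $(g_1,\ldots,g_h)\in I_h$ associate the point of $Z$ whose $i$-th entry is $g_i^{-1}\xi_{(g_1,\ldots,g_{i-1})}$. These points form a tree. Evaluating $F$ on them and subtracting the average gives a $\Gamma_h$-equivariant map $\X_h\to U(I_h)^{\oplus d}$, and we need it to have a zero.

It suffices to show that the Euler class $e_i\in H^*(\X_i/\Gamma_i)$ of $U(I_i)^{\oplus d}$ is non-zero for every $i$. We have $e_0=1$. The projection $\pi\colon\X_i/\Gamma_i\to\X_{i-1}/\Gamma_{i-1}$ is a bundle with fiber $(X_i/G_i)^{I_{i-1}}$, and its monodromy permutes the factors. The splitting $U(I_i)\cong U(I_{i-1})\oplus U(G_i)^{I_{i-1}}$ gives $e_i=\pi^*(e_{i-1})\,e'$. Here $e'$ restricts on a fiber to the cross power of the Euler class $e$ of the level $X_i$.

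Choose a homology class $b$ of $X_i/G_i$ with $\langle e,b\rangle=1$. Its cross power is a top-dimensional class of the fiber. It is invariant under monodromy, because $b$ has even degree when $p$ is odd. The edge homomorphism to the top row of the Serre spectral sequence, followed by evaluation on this class, is therefore an $H^*(\X_{i-1}/\Gamma_{i-1})$-linear map $\pi_!\colon H^*(\X_i/\Gamma_i)\to H^*(\X_{i-1}/\Gamma_{i-1})$ with $\pi_!(e')=\pm1$. Hence $\pi_!(e_i)=\pm e_{i-1}\neq0$.
\end{proof}

\section{Trees and Random Faces}\label{sec:random}

Let $\Delta(V)$ be the simplex on a finite set $V$; we identify faces with their vertex sets. Let $V_\rho$ denote the random subset containing each element of $V$ independently with probability $\rho$. The following proposition is proved in Section~\ref{sec:localization}.

\begin{proposition}\label{prop:weights}
Let $p$ be any prime and let $100d\leq M\leq|V|$. There are a tower $Z$, a continuous map $w\colon Z\to[0,1]^V$, and independent identically distributed random variables $x=(x_a)_{a\in V}$ with $\Pr[x_a<t]\leq tM/|V|$ for all $t>0$, having the following property. For every tree $\T\subseteq Z$ there is a random element $\zeta\in\T$, defined jointly with $x$, such that the numbers $B_t=|\{a: w_a(\zeta)>0,\ x_a\geq t\}|$ and the weights satisfy
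\begin{enumerate}[(a)]
\item $\Pr[\sum_aw_a(\zeta)<M/8]\leq13/M$;
\item $\E B_t\leq4Me^{1-t}$ for all $t>0$;
\item $\E B_2\leq3d$.
\end{enumerate}
\end{proposition}

Its first consequence is all that Theorem~\ref{thm:main} requires.

\begin{lemma}\label{lem:cover}
Let $p$ be any prime, let $\varepsilon,\rho\in(0,1)$, and suppose $\rho|V|\geq1200\,d\ln(2d/\varepsilon)$. There are a tower $Z$ and a continuous map $\Psi\colon Z\to\Delta(V)$ such that every tree $\T\subseteq Z$ satisfies
\[
\Pr[\,\supp\Psi(\zeta)\subseteq V_\rho\text{ for some }\zeta\in\T\,]>1-\varepsilon .
\]
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:weights} with $M=100d$. Put $\Psi=w/\sum_aw_a$ on the closed set where $\sum_aw_a\geq1$, and extend it continuously to $Z$, using that $\Delta(V)$ is convex. Let $t=12\ln(2d)$ and $Q=\{a:x_a<t\}$. By (a) and (b), the probability that $Q$ contains none of the sets $\supp\Psi(\zeta)$, $\zeta\in\T$, is at most
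\[
\frac{13}{100d}+\frac{400ed}{(2d)^{12}}<\frac1{2d}.
\]
Take $n=\lceil\ln(1/\varepsilon)/\ln(2d)\rceil$ independent copies of $Q$. Their union contains one of these sets with probability greater than $1-\varepsilon$. It is distributed as $V_{\rho'}$, where $\rho'|V|\leq ntM\leq1200\,d\ln(2d/\varepsilon)$, so $\rho'\leq\rho$.
\end{proof}

For Theorem~\ref{thm:sharp}(b) with general $k$ we need many disjoint supports. We first prove a concentration inequality by Talagrand's induction method~\cite{Ta95}.

\begin{lemma}\label{lem:delete}
Let $0<\rho<1$ and let $\mathcal L$ be a non-empty family of subsets of $V$, closed under taking subsets. Let $\del(Q)$ be the least number of elements whose deletion puts $Q$ in $\mathcal L$. Then $\E[2^{\del(V_{\rho/2})}]\cdot\Pr[V_\rho\in\mathcal L]\leq1$.
\end{lemma}

\begin{proof}
This is clear for $V=\emptyset$. Otherwise fix $a\in V$, and let $\mathcal L_0\supseteq\mathcal L_1$ consist of the sets $A\subseteq V\setminus\{a\}$ with $A\in\mathcal L$ and with $A\cup\{a\}\in\mathcal L$, respectively. Let $\beta$ and $t\beta$ be their probabilities at density $\rho$, where $0\leq t\leq1$. If $a$ lies in the random set, we may either keep it or delete it. Induction therefore gives
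\[
\E[2^{\del(V_{\rho/2})}]\leq\frac1\beta\Big(1-\frac\rho2+\frac\rho2\min\{1/t,2\}\Big)\leq\frac{1+\rho(1-t)}\beta ,
\]
since $\min\{1/t,2\}\leq3-2t$. Multiply by $\Pr[V_\rho\in\mathcal L]=\beta(1-\rho(1-t))$.
\end{proof}

\begin{lemma}\label{lem:disjoint}
Let $p=2$, let $s\geq6d$ be a power of two, and let $0<\rho<1$ satisfy $\rho|V|\geq1024ds$. There are a tower $Z'$ and a continuous map $\Psi\colon Z'\to\Delta(V)$ such that the following holds for every tree $\T\subseteq Z'$. With probability at least $1-2^{-s}$, the set $V_\rho$ contains $s$ pairwise disjoint sets of the form $\supp\Psi(\zeta')$, $\zeta'\in\T$, each of size at most $1024d$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:weights} with $M=256ds$, and put $N=(8s-1)(d+1)+1\leq M/16$. Suppose that $\sum_aw_a(\zeta)\geq2N$. Lay intervals $I_a$ of lengths $w_a(\zeta)$ end to end from $0$, in a fixed order, and set
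\[
v_i(\zeta)=\sum_{a\in V}\big|I_a\cap[2i-2,2i-1]\big|\,a\in\Delta(V),\qquad i\in[N].
\]
These points have pairwise disjoint supports because $|I_a|\leq1$. Extend each $v_i$ continuously to $Z$. Let $Z'=Z\times(\Delta_{N-1})^{\times8s}_\Delta$, which is a tower by Lemma~\ref{lem:level}, and let $\Psi(\zeta,\xi)=\sum_i\xi^0_i\,v_i(\zeta)$.

Given $\T$, take the random element $\zeta$ of its projection to $Z$, and put $Q=\{a:x_a<2\}$. By (a), (c) and Markov's inequality, the conditions
\[
\textstyle\sum_aw_a(\zeta)\geq M/8,\qquad B_2\leq4s,\qquad|Q|\leq8M
\]
fail with probabilities at most $1/8$, $1/8$ and $1/4$. Suppose that all three hold. The orbit above $\zeta$ gives $8s$ pairwise disjoint supports inside $\{a:w_a(\zeta)>0\}$. At least $4s$ of them lie in $Q$, and at least $2s$ of those have size at most $1024d$.

The density of $Q$ is at most $\rho/2$. Let $\mathcal L$ be the family of sets that do not contain $s$ supports as in the statement. We have shown that $\del(V_{\rho/2})\geq s+1$ with probability at least $1/2$, so Lemma~\ref{lem:delete} gives $\Pr[V_\rho\in\mathcal L]\leq2^{-s}$.
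\end{proof}

\section{Proof of Proposition~\ref{prop:weights}}\label{sec:localization}

\subsection{The measure}
Put $\phi(t)=\max\{1-t,0\}$ and $\Phi(x)=\sum_a\phi(x_a)$. Let the $x_a$ be independent, each with probability density $(M/|V|)e^{-\phi(t)}$ on the interval $[0,|V|/M+1/e]$. Their joint law $\mu$ has density proportional to $e^{-\Phi}$ on a cube $\Omega\subset\R^V$. Clearly $\Pr[x_a<t]\leq tM/|V|$, and integration gives
\begin{equation}\label{eq:moments}
\E\Phi(x)=(1-2/e)M,\qquad\Var\Phi(x)\leq(2-5/e)M.
\end{equation}

Let $\mathcal M$ be the set of probability measures $\nu$ on $\Omega$ for which $e^\Phi\nu$ is log-concave. For $\nu\in\mathcal M$ with mean $y$, define
\[
\gap(\nu)=\int\Phi\,d\nu-\Phi(y)\in[0,|V|].
\]
For a $(d+1)$-element set $A\subseteq V$, let $\lambda^A(\nu)$ be the least eigenvalue of the covariance matrix of $x_A=(x_a)_{a\in A}$ under $\nu$.

\begin{lemma}\label{lem:gap}
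There is $\delta>0$ such that $\gap(\nu)\leq d+1$ for all $\nu\in\mathcal M$ with $\sum_A\lambda^A(\nu)\leq\delta$.
\end{lemma}

\begin{proof}
We use two theorems of Borell~\cite{Bo74,Bo75}: log-concave probability measures are closed under weak limits, and each has a log-concave density on the affine hull of its support. By the first, $\mathcal M$ is weakly compact. As $\gap$ and the $\lambda^A$ are continuous, it suffices to prove $\gap(\nu)\leq d$ when all $\lambda^A(\nu)$ vanish.

In that case all principal minors of order $d+1$ of the covariance matrix vanish. So the support of $\nu$ spans an affine subspace of dimension $m\leq d$, and we may assume $m\geq1$. On this subspace $\nu$ has a density $e^{-W}$ with $W-\Phi$ convex. Jensen's inequality gives $\gap(\nu)\leq\int W\,d\nu-W(y)$.

The right side is at most $m$ by a standard argument (compare~\cite{Fr97}). For $0<t<1$, a change of variables, convexity of $W$ and Jensen's inequality give
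\[
1=t^m\!\int e^{-W((1-t)y+tx)}dx\geq t^m\!\int e^{(1-t)(W-W(y))}d\nu\geq t^m\exp\Big((1-t)\Big(\int W d\nu-W(y)\Big)\Big).
\]
Take logarithms, divide by $1-t$, and let $t\to1$.
\end{proof}

\subsection{The tower}
Let $Y=(\Delta_{(p-1)(d+1)})^{\times p}_\Delta$, a level for $\Z_p$. Choose a linear map $\gamma\colon\Delta_{(p-1)(d+1)}\to\R^{d+1}$ for which no $p$ pairwise disjoint faces have a common image point. This is possible since $(p-1)(d+1)<(p-1)(d+2)$. Put $u(\xi)=\gamma(\xi^0)-\frac1p\sum_g\gamma((g\xi)^0)$. The sum of $u$ over any orbit is zero. By compactness, the sum of $|u|^2$ over any orbit is at least some $c_1>0$.

Order $V$, so that $x_A\in\R^{d+1}$ for each $(d+1)$-set $A$, and define
\[
\kappa_A(\xi,x)=\frac{e^{\langle u(\xi),x_A\rangle}}{\sum_{g\in\Z_p}e^{\langle u(g\xi),x_A\rangle}} .
\]
This function is positive, is log-concave in $x$, and sums to one as $\xi$ runs over an orbit.

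Let $A_1,\ldots,A_h$ list every $(d+1)$-subset of $V$ exactly $n$ times, where $n$ is chosen below, and let $Z=Y^h$. For $\zeta=(\xi_1,\ldots,\xi_h)\in Z$, let $\nu_\zeta\in\mathcal M$ be proportional to $\prod_i\kappa_{A_i}(\xi_i,\cdot)\,\mu$. Its mean $y(\zeta)$ is continuous in $\zeta$. We set
\[
w_a(\zeta)=\phi(y_a(\zeta)).
\]

Given a tree $\T$, sample $x$ from $\mu$. Then choose $\xi_1,\ldots,\xi_h$ in turn, taking $\xi_i$ from the orbit that $\T$ offers with probability $\kappa_{A_i}(\xi_i,x)$. This defines the random element $\zeta\in\T$, and the conditional law of $x$ given $\zeta$ is $\nu_\zeta$.

\begin{lemma}\label{lem:flat}
For every $A$ we have $\E\lambda^A(\nu_\zeta)\leq K/\sqrt n$, where $K$ does not depend on $n$ or $\T$.
\end{lemma}

\begin{proof}
Let $y_i$ and $\lambda_i^A$ be the mean and the value of $\lambda^A$ for the conditional law of $x$ given $\xi_1,\ldots,\xi_i$. Then $(y_i)$ is a martingale in $\Omega$, so
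\begin{equation}\label{eq:martingale}
\sum_i\E|y_i-y_{i-1}|^2\leq(\operatorname{diam}\Omega)^2.
\end{equation}
The law of total variance, applied in the direction of a least eigenvector at time $i-1$, shows that $\E\lambda_i^A\leq\E\lambda_{i-1}^A$.

Let $A_i=A$. Condition on $\xi_1,\ldots,\xi_{i-1}$, and let $O$ be the orbit offered next. The random vector $S=(\langle u(\xi),x_A\rangle)_{\xi\in O}$ lies in a fixed ball of $U(O)$. On that ball the function $\ln\sum_\xi e^{S_\xi}$ is strongly convex, with some constant $c_2>0$. Its partial derivatives are the numbers $\kappa_\xi=\kappa_A(\xi,x)$. Comparing $S$ with an independent copy yields
\[
\sum_{\xi\in O}\Cov(\kappa_\xi,S_\xi)\geq c_2\sum_{\xi\in O}\Var S_\xi\geq c_1c_2\lambda^A_{i-1}.
\]
The left side equals the conditional expectation of $\langle u(\xi_i),(y_i-y_{i-1})_A\rangle$. Removing the conditioning, we obtain
\[
c_1c_2\,\E\lambda_h^A\leq c_1c_2\,\E\lambda_{i-1}^A\leq\max|u|\cdot\E|y_i-y_{i-1}|.
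\]
Square this, sum over the $n$ indices with $A_i=A$, and use~\eqref{eq:martingale}.
\end{proof}

\subsection{The estimates}
By Lemmas~\ref{lem:gap} and~\ref{lem:flat} and Markov's inequality, we can fix $n$ so that every tree satisfies
\begin{equation}\label{eq:gap}
\Pr[\gap(\nu_\zeta)>d+1]\leq\frac1{2|V|}\leq\frac1{2M}.
\end{equation}

For (a), note that conditional expectation does not increase variance. So~\eqref{eq:moments} and Chebyshev's inequality give $\Pr\big[\E[\Phi(x)\mid\zeta]<0.15M\big]\leq12.5/M$. Outside this event and the event in~\eqref{eq:gap}, we have $\sum_aw_a(\zeta)=\Phi(y(\zeta))\geq0.15M-(d+1)\geq M/8$.

For (b), fix $\zeta$ and $a$ with $w_a(\zeta)>0$, that is, with $y_a<1$. By Pr\'ekopa's theorem on marginals, the function $v\mapsto\nu_\zeta(x_a\geq v)$ is log-concave, and it equals one at $0$. If its value at $t$ is $e^{-b}>0$, then
\[
1>y_a\geq\int_0^te^{-bv/t}\,dv\geq\frac t{1+b}.
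\]
Hence $\nu_\zeta(x_a\geq t)\leq e^{1-t}$. Markov's inequality also gives $\nu_\zeta(x_a<2)\geq1/2$. Therefore $\Pr[w_a(\zeta)>0]\leq2\Pr[x_a<2]\leq4M/|V|$, and (b) follows by summing over $a$.

For (c), write $\gap(\nu_\zeta)$ as the sum of the non-negative terms $\int\phi(x_a)\,d\nu_\zeta-\phi(y_a)$. When $y_a<1$, this term equals $\int\max\{x_a-1,0\}\,d\nu_\zeta\geq\nu_\zeta(x_a\geq2)$. By~\eqref{eq:gap} we conclude that $\E B_2\leq\E\gap(\nu_\zeta)\leq d+\frac32\leq3d$. \qed

\section{Proofs of the Upper Bounds}\label{sec:upper}

Let $V_j$ be the vertex set of $\Delta_{n_j}$. A \emph{random partition} into $r$ parts assigns the vertices independently and uniformly to the parts, so each part is distributed as $(V_j)_{1/r}$.

\subsection{Proof of Theorem~\ref{thm:main}}
Let $p$ be the prime of the Simon tuple and let $X$ be its level. If $J=\emptyset$, take $p=2$ and omit $X$. For $j\notin J$, apply Lemma~\ref{lem:cover} to $V_j$ with $\rho=1/r_j$ and $\varepsilon=1/(kR)$. Its hypothesis holds because $2k\leq R$. We obtain maps $\Psi_j\colon Z_j\to\Delta(V_j)$. By Proposition~\ref{prop:tree}, the map
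\begin{equation}\label{eq:F}
F\colon X\times\prod_{j\notin J}Z_j\to\R^d,\qquad F\big(\xi,(\zeta_j)_j\big)=f\big(\xi^0,(\Psi_j(\zeta_j))_j\big),
\end{equation}
has a constant value $z$ on some tree $\T$. The first entries of $\T$ form an orbit, whose supports give $r_j$ pairwise disjoint faces of $\Delta_{n_j}$ for each $j\in J$. For $j\notin J$, take independent random partitions of $V_j$ into $r_j$ parts.

Consider one of the $R$ resulting product faces. Choose $\xi$ in the orbit so that $\xi^0$ lies in its factors indexed by $J$. Then try to choose the $\zeta_j$ in order along $\T$, with $\Psi_j(\zeta_j)$ in the prescribed part of $V_j$. The available $\zeta_j$ form a tree in $Z_j$ that depends only on the earlier partitions, so each step fails with probability less than $\varepsilon$. Hence the image of this face misses $z$ with probability less than $1/R$. For some choice of the partitions, all $R$ images contain $z$. \qed

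\begin{proof}[Proof of Corollary~\ref{cor:cap}]
Let $J$ be the set of indices at which the minimum equals $n_j$. Relabel $\bigcup_{j\in J}C_j$ increasingly by an initial segment of the positive integers. This gives a Simon tuple for $(r_j)_{j\in J}$ whose entries are at most the $n_j$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}(b)}
We discard atypical random parts in order to multiply two exponents, as is done in the theory of complete minors in dense graphs~\cite{Ko84,Th84}.

Take $C=2^{30}$ and assume $n_1\leq\cdots\leq n_k$. Put $s_1=\lfloor n_1/(4dr)\rfloor\geq n_1/(8dr)$, and let $q$ be the power of two with $s_1r\leq q<2s_1r$. Since $(q-1)(d+1)\leq n_1$, we may use the level $X=(\Delta_{(q-1)(d+1)})^{\times q}_\Delta$ in the first factor. With maps $\Psi_2,\ldots,\Psi_k$ specified below, the map~\eqref{eq:F} for $J=\{1\}$ has a constant value $z$ on a tree $\T$. The first entries of $\T$ give pairwise disjoint faces $\tau_1,\ldots,\tau_q$ of $\Delta_{n_1}$. It suffices to prove the following for some $\beta$ with $\beta^{s_1}<r^{-k}$.

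\smallskip
\noindent$(*)$ \emph{Each $V_j$, $j\geq2$, contains $r$ pairwise disjoint sets such that, for every product $B$ of one set from each $V_j$, at most $\beta q$ of the faces $\tau_i$ satisfy $z\notin f(\tau_i\times B)$.}
\smallskip

Indeed, choose $r$ disjoint groups of $s_1$ faces $\tau_i$ uniformly at random. A given group consists entirely of faces that fail for a given $B$ with probability at most $\beta^{s_1}$. There are $r^k$ such pairs, so for some choice this never happens. The unions of the groups then complete a Tverberg family.

\subsubsection*{Two factors}
Suppose that $k=2$ and $\ln r\geq\ln^2(2d)$. Then $n_2\geq2^{16}dr\ln(2d)$. Take $\Psi_2$ from Lemma~\ref{lem:cover} with $p=2$, $\rho=1/(2r)$ and $\varepsilon=2d\exp(-n_2/(2400dr))$. In a random partition of $V_2$ into $2r$ parts, each pair of a face $\tau_i$ and a part fails with probability less than $\varepsilon$. Fix a partition in which at most an $\varepsilon$ fraction of the pairs fail. At least $r$ of its parts satisfy $(*)$ with $\beta=2\varepsilon\leq\exp(-n_2/(4800dr))$. Finally, $\beta^{s_1}\leq\exp(-n_1n_2/(38400d^2r^2))<r^{-2}$.

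\subsubsection*{Any number of factors}
Let $s$ be the largest power of two with $2048drs\leq n_2$. The hypothesis gives
\[
s^2\geq32k^2\log_2r\quad\text{and}\quad s_1s\geq32k^2\log_2r.
\]
Thus $\beta=2^{-s/8}$ satisfies $\beta^{s_1}<r^{-k}$. Since $r\geq r_0(d,k)$, we may assume that $s$ is large in terms of $d$ and $k$. Shrink each $V_j$, $j\geq2$, to size $2048drs$, and take $\Psi_j$ from Lemma~\ref{lem:disjoint} with $\rho=1/(2r)$.

We record the supports along $\T$ as \emph{chains}. The chains of length one are the $\tau_i$. Given a chain $\alpha$ of length $j-1<k$, fix one initial segment in $\T$ that produces it. The \emph{children} of $\alpha$ are the sets $\supp\Psi_j(\zeta_j)$ of size at most $1024d$, where $\zeta_j$ follows that segment. Appending a child to $\alpha$ gives a chain of length $j$. Every chain $(\tau,\sigma_2,\ldots,\sigma_k)$ satisfies $z\in f(\tau\times\sigma_2\times\cdots\times\sigma_k)$. Put
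\[
\wt(\tau,\sigma_2,\ldots,\sigma_j)=q^{-1}\rho^{|\sigma_2|+\cdots+|\sigma_j|}.
\]
The chains of any one length have total weight at most $D=(1+1024ds)^{1024dk}$, which is polynomial in $s$.

Partition each $V_j$, $j\geq2$, randomly and independently into $2r$ parts. A part $Q\subseteq V_j$ \emph{starves} a chain of length $j-1$ if it does not contain $s$ pairwise disjoint children of that chain. Call $Q$ \emph{good} if the chains it starves have total weight at most $2^{-s/2}$. By Lemma~\ref{lem:disjoint} and Markov's inequality, a part fails to be good with probability at most $D2^{-s/2}$. For large $s$, therefore, with probability greater than $1/2$ every $V_j$ has at least $r$ good parts.

Now consider a product $B=Q_2\times\cdots\times Q_k$ of parts with fixed indices. Let $\mathcal D_j$ be the set of chains of length $j$ that have no extension to length $k$ with $\sigma_i\subseteq Q_i$ for all $i>j$. Thus $\mathcal D_k=\emptyset$, and $\mathcal D_j$ depends only on $Q_{j+1},\ldots,Q_k$. Call a child $\sigma$ of a chain $\alpha$ of length $j-1$ \emph{dead} if $(\alpha,\sigma)\in\mathcal D_j$.

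Put $\theta=2^{-s/(4k)}$. Let $\mathcal E_{j-1}$ consist of the chains $\alpha$ of length $j-1$ such that the sum of $\rho^{|\sigma|}$ over the dead children of $\alpha$ is at most $\theta$, and yet $Q_j$ contains $s$ pairwise disjoint dead children of $\alpha$. Condition on $Q_{j+1},\ldots,Q_k$. A union bound over $s$-tuples of disjoint children gives $\Pr[\alpha\in\mathcal E_{j-1}]\leq\theta^s$. Hence the probability that $\wt(\mathcal E_{j-1})>2^{-s/2}$ for some $j$ is at most
\[
kD\,2^{s/2}\theta^s\leq2^{-s^2/(8k)}\leq r^{-4k}.
\]
There are at most $r^{2k}$ products $B$. So we can fix the partitions such that this happens for no $B$ and every $V_j$ has $r$ good parts.

Let $B$ be a product of good parts. A chain in $\mathcal D_{j-1}$ that $Q_j$ does not starve has $s$ disjoint children in $Q_j$, all of them dead. It therefore lies in $\mathcal E_{j-1}$, or else its dead children satisfy $\sum\rho^{|\sigma|}>\theta$. Consequently
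\[
\wt(\mathcal D_{j-1})\leq2\cdot2^{-s/2}+\theta^{-1}\wt(\mathcal D_j).
\]
Iterating from $\mathcal D_k=\emptyset$ gives $\wt(\mathcal D_1)\leq2\cdot2^{-s/2}\theta^{-k}\leq\beta$, which is $(*)$. \qed

\subsection{Proof of Theorem~\ref{thm:many}(a)}
We use the following case of~\cite[Theorem 1]{HH26}. Let $m>d$, and let $\mathcal F_1,\ldots,\mathcal F_{d+1}$ be finite families of compact convex sets in $\R^m$ such that any $d+1$ sets, one from each family, intersect. Then every continuous map $\R^m\to\R^d$ has a fiber meeting all members of some $\mathcal F_i$.

Identify $V_j$ with $[r_j]^{d+1}$. Partition every $V_j$ by its $i$-th coordinate, and let $\mathcal F_i$ consist of the resulting $R$ product faces. Any $d+1$ faces, one from each $\mathcal F_i$, share a vertex. Extend $f$ to the ambient Euclidean space and apply the quoted theorem. \qed

\section{Proofs of the Lower Bounds}\label{sec:lower}

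Disjoint faces can be enlarged until they partition the vertex set. So we need only consider partitions of each $V_j$ into $r$ non-empty parts. We call a product of parts a \emph{block}.

\subsection{Proof of Theorem~\ref{thm:sharp}(a)}
The bound $n_j\geq dr/2$ follows from~\eqref{eq:trivial}. It also gives the product bound for bounded $r$, so let $r$ exceed a large absolute constant. Using maps that depend on only two factors, we may assume $k=2$.

Put $L=\lceil d/4\rceil$ and $v_j=\lfloor n_j/L\rfloor+1$. Then $Lv_j\geq n_j+1$, and~\eqref{eq:trivial} gives $r\leq v_j\leq8n_j/d$. It suffices to show that $v_1v_2>\frac18r^2\log_2r$. Suppose not; in particular $v_j\leq r\log_2r$.

We start with a random $v_1\times v_2$ matrix $(H_{ab})$ of zeros and ones, arguing as in the bound of~\cite{BCE80} for complete minors of random graphs. For fixed partitions of the rows and columns, at least $r^2/4$ blocks have at most $4v_1v_2/r^2\leq\frac12\log_2r$ entries. The probability that none of these blocks is identically $0$ is at most $\exp(-r^{3/2}/4)$, and likewise for $1$. There are at most $r^{2r\log_2r}$ pairs of partitions. So for some $H$, every pair of partitions has both a block of zeros and a block of ones.

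For $x\in\Delta([L]\times[v_1])$ and $y\in\Delta([L]\times[v_2])$, let $f(x,y)$ have the coordinates
\[
\alpha_i=\sum_ax_{ia}\ \ (i<L),\qquad\beta_j=\sum_by_{jb}\ \ (j<L),\qquad\gamma_m=\sum_{i+j=m}\sum_{a,b}H_{ab}x_{ia}y_{jb}\ \ (2\leq m\leq2L).
\]
This is a multilinear map to $\R^{4L-3}\subseteq\R^d$. By admissibility it has a Tverberg family, with some common image point $z$. The point $z$ determines all $\alpha_i$ and $\beta_j$, including those of index $L$. Let $i$ and $j$ be least with $\alpha_i>0$ and $\beta_j>0$. On the fiber over $z$ we then have $\gamma_{i+j}=\sum_{a,b}H_{ab}x_{ia}y_{jb}$.

Every part in the first factor meets $\{i\}\times[v_1]$, and every part in the second meets $\{j\}\times[v_2]$. The family thus induces partitions of the rows and of the columns of $H$ into $r$ non-empty parts. A block of zeros forces $\gamma_{i+j}=0$ at $z$, while a block of ones forces $\gamma_{i+j}=\alpha_i\beta_j>0$. This is a contradiction. \qed

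\subsection{Proof of Theorem~\ref{thm:many}(b)}
Sufficiency is part (a). For necessity put $v=r^2-1$. For some $k$ we construct $\chi\colon[v]^k\to\{0,1\}$ such that every choice of partitions has both a block of zeros and a block of ones. The multilinear extension of $\chi$ to $(\Delta_{r^2-2})^k$ then has no Tverberg family, and further factors can be added as dummy variables.

Let $\mathcal S$ be the family of $(r-1)$-subsets of $[v]$, and let $q=|\mathcal S|$. In any partition of $[v]$ into $r$ parts, some part lies in a member of $\mathcal S$, and every member of $\mathcal S$ misses some part.

Let $h$ be large, and put $m=r^h$, $L=h^2$ and $k=h+m$. For each $u\in[v]^h$ and $t\in[L]$, choose $g(u,t)\in[m]$ and $S(u,t)\in\mathcal S$, all uniformly and independently. For $(u,x)\in[v]^h\times[v]^m$, set $\chi(u,x)=1$ exactly when $x_{g(u,t)}\in S(u,t)$ for at least $L/(2q)$ values of $t$. We claim that the following hold with probability tending to one as $h\to\infty$.
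\begin{enumerate}[(i)]
\item For every $\omega\in\mathcal S^m$, fewer than $m$ points $u$ are \emph{deficient}, meaning that $S(u,t)=\omega_{g(u,t)}$ for fewer than $L/(2q)$ values of $t$.
\item For every product $A$ of $h$ members of $\mathcal S$ and every $u\in A$, fewer than $L/(2q)$ indices $t$ \emph{collide}, meaning that $g(u,t)=g(u',t')$ for another pair $(u',t')\in A\times[L]$.
\end{enumerate}
For fixed $\omega$, the points $u$ are deficient independently, each with probability at most $e^{-L/(8q)}$ by Chernoff's bound. So (i) fails with probability at most $(q\,v^he^{-L/(8q)})^m\to0$.

For (ii), reveal $g(u,1),\ldots,g(u,L)$ after all other values of $g$ on $A\times[L]$. Each repeats an earlier value with conditional probability at most $\eta=L(1-1/r)^h$. If $L/(2q)$ indices collide, then at least $L/(4q)$ repeats occur. So (ii) fails with probability at most $(qr)^h2^L\eta^{L/(4q)}\to0$.

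Fix an outcome satisfying (i) and (ii), and take any partitions of the $k$ factors. In the $g$-th of the last $m$ factors, choose a part contained in some $\omega_g\in\mathcal S$. By (i), one of the $r^h=m$ blocks of $[v]^h$ contains no deficient point. Together these choices give a block of ones.

For a block of zeros, choose a block of $[v]^h$ inside a product $A$ as in (ii). Whenever $g=g(u,t)$ for exactly one pair $(u,t)\in A\times[L]$, choose in the $g$-th of the last $m$ factors a part disjoint from $S(u,t)$. Choose the remaining parts arbitrarily. On this block only colliding indices can satisfy $x_{g(u,t)}\in S(u,t)$, so $\chi$ vanishes there by (ii). \qed

\end{document}
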